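\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\rr}{\mathbb R}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}\newcommand{\cU}{\mathcal U}
\newcommand{\fA}{\mathfrak A}\newcommand{\sP}{\mathsf P}
\newcommand{\rt}{{\rm r}}\newcommand{\lt}{{\rm l}}
\newcommand{\Ent}{{\rm Ent}}\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\Dom}{{\rm Dom}\,}\newcommand{\supp}{{\rm supp}\,}

\begin{document}
\title[Steady Hawking radiation without cutoffs]{Steady Hawking radiation for the massive Thirring model without cutoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}
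\begin{abstract}
We consider the massive Thirring model, in its sine-Gordon form and in the ultraviolet finite regime, on an asymptotically flat $1+1$ dimensional space-time describing gravitational collapse. The interaction is local, reaches the horizon and keeps its full strength at spatial infinity. We prove that the energy radiated by the black hole grows linearly in time, at any coupling and for every initial state of locally finite energy with vacuum energy density at infinity. The rate is bounded below by a positive constant independent of the collapse and of the state. It is bounded above by Hawking's value $\kappa^2/48\pi$, to which it tends for small mass. The proof uses neither integrability nor scattering theory.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Introduction}
Hawking \cite{Ha} predicted that a black hole formed by collapse emits energy at a steady rate. For linear fields the effect has been established in several geometries \cite{FH,Ba,Hf,Dr}. Much less is known for interacting fields. The equilibrium arguments of \cite{GP,Se} identify the temperature, but do not address emission into empty space. The radiation has been computed in the conformally invariant massless Thirring model \cite{BD}, and studied at low orders of perturbation theory \cite{LU,AGP}. The corrections found in \cite{AGP} grow with time.

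Bouvier and G\'erard \cite{BG} treated collapse non-perturbatively for Dirac fermions in $1+1$ dimensions. Their interaction is smeared and supported in a bounded region, and their theorem covers all static observables only if asymptotic completeness is assumed.

The spatial cutoff changes the nature of the problem. With it, the radiation escapes into a free field. Without it, the black hole heats an infinite interacting medium, and a thermal horizon need not produce a steady flux: a diffusive medium would absorb an energy of order $\sqrt t$ in time $t$, an insulating one a bounded amount. Whether the black hole evaporates becomes a transport problem far from equilibrium.

In this paper we prove steady emission for a local relativistic model with no ultraviolet and no spatial cutoff, at arbitrary coupling. We know of no earlier result of this kind outside free and conformal theories.

\subsection{The model}
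Outside the star the metric is $f(x)(-dt^2+dx^2)$, with a horizon of surface gravity $\kappa$ at $x=-\infty$ and $f\to1$ at $+\infty$. The radial part of the Schwarzschild metric is an example. The field is a massless scalar $\varphi$ with the covariant interaction $\lambda O$, where
\[
O=2:\!\cos(\sqrt{4\pi}\,\alpha\varphi)\!:\,,\qquad 0<\alpha<1,\quad\lambda>0 .
\]
By bosonization \cite{Co,BFR} this describes the neutral observables of a Dirac field with mass proportional to $\lambda$ and an attractive current-current interaction fixed by $\alpha$. We set
\[
\gamma:=1-\frac{\alpha^2}2>\frac12,\qquad \beta:=\frac{2\pi}\kappa,\qquad \Phi_0:=\frac{\kappa^2}{48\pi}=\frac{\pi}{12\beta^2}.
\]
An initial state is \emph{admissible} if its energy is locally finite, including across the horizon, and if its mean energy density at spatial infinity has the least possible value $e_0$ (Def.~\ref{adm}).

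\subsection{Results}
Let $E(\ell)$ be the net energy which has passed a static observer outwards before the advanced time $\ell$. Up to $O(1)$ it does not depend on the position of the observer.

\subsubsection{Hawking effect I}
We show in Thm.~\ref{mainI} that the modes leaving the horizon become exactly thermal at inverse temperature $\beta$, and that for $\lambda\le1$ every limit point of $E(\ell)/\ell$ lies in $[\Phi_0-C\lambda,\Phi_0]$. Hawking's law thus holds for small mass, with no secular correction to the mean flux.

\subsubsection{Hawking effect II}
Our main result is Thm.~\ref{mainII}. For \emph{every} $\lambda>0$ there is $\Phi_*>0$, depending only on $f,\alpha,\lambda$, such that for every collapse and every admissible state
\[
\Phi_*\le\liminf_{\ell\to\infty}\frac{E(\ell)}\ell\le\limsup_{\ell\to\infty}\frac{E(\ell)}\ell\le\frac{\kappa^2}{48\pi}.
\]
The proof is by contradiction. If the flux vanishes, so does the entropy production, and the late time state satisfies the KMS condition on both horizons. The two horizon algebras generate all observables, so this state is a KMS state. Far from the black hole it then has a larger pressure than the vacuum. It therefore delivers momentum at a positive rate, and with it energy.

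The link between a pressure difference and a ballistic current is due to Doyon \cite{Do}, who derived it in flat space under assumptions on the steady state. That zero entropy production signals equilibrium is a theme of \cite{JP}. The generation property is a variant of Borchers' timelike tube theorem \cite{Bo}. The deepest result that we quote is a theorem of Ceyhan and Faulkner \cite{CF}.

We do not prove that $E(\ell)/\ell$ converges or that the late time state is unique, and $\Phi_*$ is not explicit at large coupling.

\subsection{Plan of the paper}
Sect.~\ref{s2} contains the hypotheses and facts on the free field. The interacting dynamics is constructed in Sect.~\ref{s3}; as in \cite{BG}, it is obtained from bounded operators. Sect.~\ref{s4} treats the vacuum energy and the thermal pressure. The two theorems are proved in Sects.~\ref{s5} and \ref{s6}. Auxiliary results are collected in the Appendix.

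\subsection{Notations}
We set $u=t-x$, $v=t+x$. Superscripts $\rt/\lt$ label right and left movers, which depend on $u$ and $v$ respectively. Integrals of pairs $b=(b^\rt,b^\lt)$ are summed over both components. A \emph{rectangle} $R=I^\rt\times I^\lt$ is a product of bounded intervals in $(u,v)$. Distributions are paired with test functions by $du\,dv=2\,dt\,dx$.

We fix a nondecreasing function $\chi$, vanishing on $(-\infty,-1]$, with $\chi(y)+\chi(-1-y)=1$ and $\chi^{1/2}$ smooth. Then $\chi_{a,b}(y):=\chi(y-a)\chi(b-y)$ equals $1$ on $[a,b]$. Araki's relative entropy is denoted by $\Ent\ge0$, with the algebra or the region as a subscript. Unit vectors are identified with the states they induce.

\section{Free dynamics}\label{s2}
\subsection{Hypotheses}
We assume that $f>0$ is smooth and that, for some $\varepsilon>0$,
\[
f(x)=e^{2\kappa x}f_0(e^{2\kappa x}),\qquad \partial^k_x(f-1)=O(x^{-k-\varepsilon})\ \text{ as }x\to+\infty,\ k\geq 0,
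\]
where $f_0$ is smooth on $[0,\infty)$ and $f_0(0)>0$. We set $\rho:=\lambda f^\gamma$. We fix a coordinate $U(u)$ with $U=u$ for $u\le-2$ and $U=-e^{-\kappa u}$ for $u\ge0$. The future horizon is $U=0$.

For a metric $-F\,du\,dv$ the covariant interaction is $\lambda F^\gamma O\,du\,dv$. In a collapse, $F=f$ outside the star, the star lies in a region $v\le c$, and $F\,du/dU$ is smooth up to $U=0$. We multiply $\lambda F^\gamma$ by a function rising from $0$ to $1$ across a Cauchy surface, so that the earlier history is encoded in the state. We only use the following properties of the resulting \emph{collapse coupling} $g$. It is smooth and real, and for some $c\ge4$
\begin{equation}\label{coll}
\begin{gathered}
\supp g\subset\{t\ge-c,\ v\ge-c\},\qquad g=\chi(t)\rho(x)\ \text{ for }v\ge c,\\
\partial^kg=O(e^{-\gamma\kappa u})\ \text{ for }v\le c\text{ and all }k.
\end{gathered}
\end{equation}

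\subsection{The free field}
Let $J$ be the chiral current, $[J(a),J(b)]=\frac i{2\pi}\int ab'$, and $T=\pi\!:\!J^2\!:$ its stress tensor. Let $V$ be the vertex operator with $[J(a),V(y)]=\alpha a(y)V(y)$. It is primary of weight $1-\gamma$, and $V(y)V(y')=e^{\pm i\pi\alpha^2}V(y')V(y)$ for $\pm(y-y')>0$. These fields act on the sum $\mathcal K$ of the sectors $\mathcal K_q$ of charge $q\alpha$, $q\in\mathbb Z$ \cite{BMT}.

The Weyl operators $e^{iJ(a)}$ localized in an interval $I$ generate a type III$_1$ factor $\cF_0(I)$. We set $\cF_q(I):=w^q\cF_0(I)$, where $w$ is a unitary which shifts $J$ by a smooth function supported in $I$, of integral $\alpha$. Rehren \cite{Re} showed that smeared vertex operators are bounded. With dilation covariance his estimate gives, for $a$ supported in $\bar I$,
\begin{equation}\label{reh}
V(a)\in\cF_1(I),\qquad\|V(a)\|\le C|I|^\gamma\|a\|_\infty .
\end{equation}

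The two dimensional theory acts on $\mathcal H=\bigoplus_q\mathcal K_q\otimes\mathcal K_q$, with vacuum $\Omega$ \cite{AGT}. The von Neumann algebra $\cA(R)$ is generated by the $\cF_q(I^\rt)\otimes\cF_q(I^\lt)$, and $\fA$ is the quasi-local $C^*$-algebra. We set
\[
T(b)=T^\rt(b^\rt)+T^\lt(b^\lt),\quad P^{\rt/\lt}=T^{\rt/\lt}(1),\quad H_0=P^\rt+P^\lt,\quad L=T\big(\tfrac{1+y^2}2\big),
\]
and $\theta_t={\rm Ad}\,e^{itH_0}$. A local operator is \emph{smooth} if it is norm $C^\infty$ under the M\"obius groups. We use the following known facts.

(F1) The $\cA(R)$ form an additive net of type III$_1$ factors, which extends to the Einstein cylinder. There $\cA(R)'=\cA(R')$, where the sides of $R'$ are the complementary arcs. The modular Hamiltonian of $(\cA(R),\Omega)$ is $T(b)$, where $b^{\rt/\lt}$ is the M\"obius vector field which is positive on $I^{\rt/\lt}$ and vanishes at its ends with slopes $\pm2\pi$. The same holds for $R'$ \cite{BGL}.

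(F2) $\Tr e^{-L}<\infty$, and $T(b)$ is $L$-bounded for smooth vector fields $b$ on the circle. Diffeomorphisms $\phi$ are implemented by unitaries $\cU(\phi)$ preserving $\Dom L$, under which $T$ transforms with central charge $1$.

(F3) For $0\le a\in C_0^\infty$ one has $T(a)+\frac1{48\pi}\int a'^2/a\ge0$. If $a=1$ on an interval, the left side is a limit, in the sense of forms, of conjugates of $T(1)$ by diffeomorphisms equal to the identity on this interval \cite{Fl,FeH}. Note that $a'^2/a\le2\|a''\|_\infty$.

(F4) For a normal state $\omega$, $\|(\omega-\Omega)|_{\cA(R)}\|\to0$ as $R$ shrinks to a point \cite{Ro}.

\subsection{States of finite energy}
A state $\omega$ on $\fA$ has \emph{finite energy} if on each $\cA(R)$ it is given by a density matrix $\varrho$ with $\Tr\varrho L<\infty$. This is a local condition, and it makes $\omega(T(b))$ well defined for $b\in C_0^\infty$.

Such a state can be cut off at a controlled cost. For each side $(a,b)$ of $R$ set $\eta=\chi_{a,b}^{1/2}$ and $\tilde\eta=(1-\chi_{a,b})^{1/2}$. Let $m$ be a pair of test functions of integral one, supported away from $\eta$. For $s\in\rr^2$ let $J_s=J+sm$, and let $T_s,L_s$ be built from $J_s$.

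\begin{lemma}\label{cut}
Let $\omega$ have finite energy. There is a probability measure $\nu$ on pairs $(s,\psi)$, with $\psi\in\Dom L^{1/2}$ a unit vector and $|s|^2\le C(1+(\psi|L_s\psi))$, $C$ independent of $m$, such that:
\begin{enumerate}
\item $\int(\psi|\cdot\,\psi)\,d\nu=\omega$ on $\cA(R)$;
\item in this mixture the currents $J_s$ are in the vacuum state outside $\supp\eta$;
\item $\int(\psi|T_s(b)\psi)\,d\nu=\omega(T(\eta^2b))+\frac1{8\pi}\int b\,(\eta'^2+\tilde\eta'^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $J'$ be an independent pair of currents in the vacuum state, and set $\tilde J(a)=J(\eta a)+J'(\tilde\eta a)$ for $a$ smooth on the circle. Since $\eta\eta'+\tilde\eta\tilde\eta'=0$, the $\tilde J$ have the commutation relations of $J$. They are also shifted like $J$ by a charged unitary $w\otimes w\in\cA(R)$. Point splitting shows that the mean of $\tilde T(b)$ is the right side of (3), first for smooth vectors and then by continuity. In particular the mean of
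\[
\tilde L=\sum_{\rt,\lt}\Big(\tfrac12\tilde J(1)^2+\sum_{n>0}\tilde J_n^*\tilde J_n\Big)
\]
is finite, so the non-zero Fourier modes are in a multiple of the Fock representation.

The variables $\tilde J^\rt(1)-\tilde J^\lt(1)$ and $\tilde J^\rt(1)$ mod $\alpha$ are central in the algebra generated by $\tilde J$ and $w\otimes w$. Call their values $s^\rt-s^\lt$ and $s^\rt\in[0,\alpha)$. For given $s$, the representation is a multiple of that of $(J_s,w\otimes w)$ on $\mathcal H$, by the Stone--von Neumann theorem for $\mathbb Z$. We obtain $\nu$ by decomposing the state over $s$ and diagonalizing the resulting density matrices. Then (1) holds on generators, hence on $\cA(R)$ by normality. The other claims hold by construction.
\end{proof}

Part (2) of the next proposition is a rough bound of Bekenstein type, compare \cite{Lo}.

\begin{proposition}\label{bek}
For each $R$ there is $C$ such that for all $\omega$ of finite energy, with $\mathsf e:=C\,(C+\omega(T(\eta^2)))$:
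\begin{enumerate}
\item $\omega|_{\cA(R)}$ is given by a density matrix $\varrho$ with $\Tr\varrho L\le\mathsf e$;
\item $\Ent_R(\omega|\Omega)\le\mathsf e$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $m$ and let $\varrho$ be the mixture of Lemma \ref{cut}. Since $L\le2L_s+C|s|^2$, (1) follows from Lemma \ref{cut}(3) and (F3).

Let the sides of $R_1$ contain the supports of $\eta$ and $m$. Let $k=0$ on $I^\rt$ and $k=1$ outside $I_1^\rt$. Average $\varrho$ over the conjugations by $e^{iyJ^\rt(k)}$, $0\le y\le2\pi/\alpha$. This preserves (1) and removes the charged expectations in $R_1'$, so that now $\varrho=\Omega$ on $\cA(R_1')$. Let $p_i,\psi_i$ be the eigenvalues and eigenvectors of $\varrho$. On $\cA(R_1')$ we have $p_i\psi_i\le\Omega$ as functionals, hence $\Ent_{R_1'}(\psi_i|\Omega)\le-\log p_i$. By convexity and the sum rule \eqref{sum},
\[
\Ent_R(\omega|\Omega)\le\sum p_i\Ent_{R_1}(\psi_i|\Omega)\le C\,\Tr\varrho(L+1)-\sum p_i\log p_i .
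\]
The last term is at most $\Tr\varrho L+\log\Tr e^{-L}$.
\end{proof}

By (1), a sequence of states with bounded local energies has a subsequence converging in norm on each $\cA(R)$ to a state of finite energy. Along it $\omega(T(a))$ is lower semicontinuous for $a\ge0$. All limit points of states below are taken in this sense.

\section{Interacting dynamics}\label{s3}
\subsection{Construction of the $S$-matrix}
Let $\cB(R)$ be the $\ell^1$ sum, with weights $1+|q|$, of the projective tensor products $\cF_q(I^\rt)\hat\otimes\cF_q(I^\lt)$. It is a Banach $*$-algebra which maps contractively into $\cA(R)$. Set
\[
O(g):=\int g(u,v)\big(V(u)\otimes V(v)+V(u)^*\otimes V(v)^*\big)\,du\,dv .
\]
Let $g$ be $C^2$ on a unit square containing $R$. By integrating $\partial_u\partial_vg$ we can write $g1_R$ as a superposition of indicator functions of subrectangles, so \eqref{reh} gives
\[
\|O(g1_R)\|_\cB\le\epsilon_R:=C|R|^\gamma\|g\|_{C^2}.
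\]
For a null grid $\mathcal P$ on $R$, let $S_{\mathcal P}$ be the product of the $e^{-iO(g1_c)}$ over the cells $c$, later cells standing to the left. Spacelike cells commute by the exchange relations, so the order is unambiguous. The next result is a two parameter version of Young integration \cite{Yo}.

\begin{proposition}
For $g\in C^2(\bar R)$, $S_{\mathcal P}$ converges in $\cB(R)$ as the mesh tends to $0$. The limit $S(g)$ is entire in $g$, and unitary for real $g$.
\end{proposition}
\begin{proof}
Let first $\epsilon_R$ be small, and set $r(R)=\|S_{\mathcal P}-1+iO(g1_R)\|_\cB$. If grid lines cut $R$ into three parallel pieces with $r(R_i)\le\epsilon_{R_i}$, then $r(R)\le\sum r(R_i)+20\epsilon_R^2$. We claim that $r(R)\le M_j\epsilon_R^2$, where $j=0,1,2$ for a single cell, a single row and a general grid. We can take $M_0=1$. For $j=1,2$ we cut out the middle cell, resp.\ the middle row. The two other pieces have at most half the area, so induction on the number of cells works if
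\[
2^{1-2\gamma}M_j+M_{j-1}+20\le M_j,\qquad M_2\epsilon_R\le1 .
\]
This can be arranged since $2\gamma>1$.

For any $R$, the products over subrectangles of a fine grid are therefore uniformly bounded. If $\mathcal P'$ refines $\mathcal P$, replacing the cells of $\mathcal P$ one at a time, row by row, gives $\|S_{\mathcal P'}-S_{\mathcal P}\|_\cB\le C\sum_c|c|^{2\gamma}$. This tends to $0$, uniformly for bounded $g$.
\end{proof}

We extend $S$ by products to functions which jump across finitely many null lines. By construction $S$ is covariant under diffeomorphisms, and
\begin{equation}\label{caus}
S(g)=S(g1_{\mathcal D^c})S(g1_{\mathcal D})
\end{equation}
if $\mathcal D$ is the past of an achronal null staircase. The Taylor series of $S$ is the usual perturbation series, whose convergence in weaker topologies was proved in \cite{BR,BFR}.

The interacting field is $O_g(k):=iS(g)^*\partial_sS(g+sk)|_{s=0}$. By \eqref{caus} it depends only on $g$ in the past of $\supp k$, while $S(g)O_g(k)S(g)^*$ depends only on $g$ in the future of $\supp k$. Let $\|g\|_*$ be the sum of the $C^2$ norms of $g$ on the cells of the unit grid, refined by its jumps. For such a cell $c$, $O_g(k1_c)$ is conjugate to $O_{g1_c}(k1_c)$ by the $S$-matrix of the past of $c$. For real couplings this gives successively
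\begin{equation}\label{bds}
\begin{gathered}
\|O_g(k)\|\le C\|k\|_*,\qquad\|S(g_1)-S(g_2)\|\le C\|g_1-g_2\|_*,\\
\|O_{g_1}(k)-O_{g_2}(k)\|\le C\|k\|_*\|g_1-g_2\|_*,
\end{gathered}
\end{equation}
where $C$ depends only on the largest $C^2$ norm of the couplings on a cell. Moreover $\|S(g)-1+iO(g)\|_\cB\le C\|g\|_*^2$ for $\|g\|_*\le1$. In particular $S(g)$ is defined whenever $\|g\|_*<\infty$.

Differentiating the covariance relation we get, for compactly supported $g$ without jumps in the direction of $b$,
\begin{equation}\label{ward}
\begin{gathered}
S(g)^*T(b)S(g)=T(b)+O_g(\mathcal L^\rt_{b^\rt}g+\mathcal L^\lt_{b^\lt}g),\\
\mathcal L^\rt_ag=a\,\partial_ug+\gamma a'g,\qquad\mathcal L^\lt_ag=a\,\partial_vg+\gamma a'g .
\end{gathered}
\end{equation}

\subsection{The dynamics}
We follow \cite{FL}. Let $g$ be smooth, compactly supported in $x$, zero at early times and independent of $t$ at late times. Set $H[g]:=H_0+O_g(\partial_tg)$. If $g_1,g_2$ agree at late times and $\xi(t)$ is a still later cutoff, then by \eqref{ward} the operator $S(\xi g_i)H[g_i]S(\xi g_i)^*$ does not depend on $i$. Hence
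\begin{equation}\label{inter}
H[g_2]=\Gamma^*H[g_1]\Gamma,\qquad\Gamma=S(\xi g_1)^*S(\xi g_2).
\end{equation}
If $g_2$ is the translate of $g_1$ by a time $t$, then $\Gamma=e^{itH[g_1]}e^{-itH_0}$, since both sides are cocycles with the same generator.

For $g=\chi(t)\rho(x)$, or $g=\lambda\chi(t)$ in Minkowski space, the spatial cutoff can be removed by \eqref{caus}. This yields a group $\tau_t$ of automorphisms of $\fA$, generated by $H=H_0+O_g(\partial_tg)$. The second term is a sum of uniformly bounded operators of finite range. We denote its part over $[0,\ell]$ by $W_\ell:=O_g(\chi_{0,\ell}(x)\partial_tg)$.

Let $R^-$ be the past of $R$, with $R$ removed. The interacting observables in $R$ are
\[
\iota^g_R(X):=S(g1_{R^-})^*XS(g1_{R^-}),\qquad X\in\cA(R).
\]
For $g=\chi\rho$ and $R\subset\{t>0\}$ we write $\iota_R$. Then $\tau_t\iota_R=\iota_{R+t}\theta_t$ for $t\ge0$, and we use this relation to define $\iota_R$ for all $R$. By \eqref{caus}, every local operator lies in some $\iota_R\cA(R)$, and
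\begin{equation}\label{comp}
\iota_{R_1}(X)=\iota_R(S^*XS),\qquad S=S(\rho1_{R\cap R_1^-}),\quad R_1\subset R .
\end{equation}

\subsection{The stress tensor}
For a coupling $g$ and a state $\omega$ of finite energy we set $\cO(k):=\omega(O_g(k))$, $T_{uv}:=\gamma g\cO$, and
\begin{equation}\label{stress}
\begin{aligned}
T_{uu}(a;v_0)&:=\omega(T^\rt(a))+\cO(1_{v<v_0}\mathcal L^\rt_ag),\\
T_{vv}(a;u_0)&:=\omega(T^\lt(a))+\cO(1_{u<u_0}\mathcal L^\lt_ag).
\end{aligned}
\end{equation}
By \eqref{ward} these are the means of the interacting stress tensor on the lines $v=v_0$ and $u=u_0$, and they obey the lower bound (F3). As distributions they satisfy
\[
\partial_vT_{uu}+\partial_uT_{uv}=\cO\,\partial_ug,\qquad\partial_uT_{vv}+\partial_vT_{uv}=\cO\,\partial_vg .
\]
The energy density is $T_{uu}+T_{vv}+2T_{uv}$, the flux is $T_{uu}-T_{vv}$, and the pressure is $T_{uu}+T_{vv}-2T_{uv}$. The covariant stress tensor contains in addition scalar terms built from derivatives of $f$, which cancel in the flux.

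\subsection{The horizon algebras}
For $X\in\cF_0(I)$ we set
\[
\iota^-(X):=\lim_{v\to-\infty}\iota_{I\times(v,v+1)}(X\otimes1),\qquad\iota^+(X):=\lim_{u\to+\infty}\iota_{(u,u+1)\times I}(1\otimes X).
\]
A neutral chiral operator commutes with the $S$-matrices localized outside its own null strip, and $\rho$ decays exponentially along this strip. So the limits exist in norm, uniformly for $\|X\|\le1$. The ranges generate the algebras $\fA^-$ and $\fA^+$ of the past and future horizons.

\begin{proposition}\label{tube}
If $\pi$ is a locally normal representation of $\fA$, then $\pi(\fA^-)$ and $\pi(\fA^+)$ generate $\pi(\fA)''$.
\end{proposition}
\begin{proof}
Let $Y$ commute with $\pi(\fA^\pm)$. Let $R$ be either a square of small side $\delta$, or a wedge $(u_0,\infty)\times(-\infty,v_0)$ with $u_0-v_0$ large. For a wedge, $\cB(R)$ and $\iota_R$ are defined by exhaustion and norm limits. Set $S=S(\rho1_R)$. Consider on $\cB(R)$ the derivation $d(Z)=[Y,\pi\iota_R(Z)]$, of norm $\mathsf c$. We claim that
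\begin{equation}\label{edge}
d(X\otimes1)=0=d(S^*(1\otimes B)S)\ \text{ for all neutral }X,B\quad\Longrightarrow\quad\mathsf c=0 .
\end{equation}
After a translation and a dilation $R$ is fixed, and in $\cB(R)$
\[
S=1-i\epsilon O(a^\rt\otimes a^\lt)+o(\epsilon),\qquad0<\epsilon\to0,
\]
uniformly in the position. Here $a^\rt\otimes a^\lt$ is $1$ for squares and $e^{\gamma\kappa(v-u)}$ for wedges. For unitary $X,B$ the hypothesis gives $\|d(1\otimes B)\|\le C\epsilon\mathsf c$. Applying $d$ to $\epsilon^{-1}[X,S^*BS]$ we also get
\[
\big\|d\big(X^*[X,V(a^\rt)]\otimes[V(a^\lt),B]+X^*[X,V(a^\rt)^*]\otimes[V(a^\lt)^*,B]\big)\big\|=o(1)\mathsf c .
\]
Fix a non-trivial Weyl operator $B$ and take $X=e^{iyJ(k)}$ with $k\ge0$. Then $X^*V(u)X=e^{-iy\alpha k(u)}V(u)$, with the opposite phase for $V^*$. Integrating in $y$ against a function whose Fourier transform is supported in $(0,\infty)$ removes the second term. We obtain $\|d(Z^\rt\otimes Z^\lt)\|=o(1)\mathsf c$ for fixed non-zero local $Z^{\rt/\lt}\in\cF_1$.

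Since $\cF_0$ is a type III factor, $w=X_1Z^{\rt/\lt}X_2$ with neutral $X_i$. Hence $\|d(w\otimes w)\|=o(1)\mathsf c$. On an elementary tensor of charge $q$ and norm one, $d$ is then bounded by $(1+|q|)o(1)\mathsf c$. Thus $\mathsf c\le o(1)\mathsf c$, which proves \eqref{edge}.

For wedges the operators in \eqref{edge} lie in $\fA^\mp$. So $Y$ commutes with the algebras of all squares near the horizon. For a square $R$ they lie, by \eqref{comp}, in the algebras of the squares $R-(0,\delta)$ and $R+(\delta,0)$, which are closer to the horizon by $\delta/2$. By induction $Y$ commutes with the algebras of all squares of side $\delta$. By \eqref{comp} and the additivity of $\cA$, these generate $\pi(\fA)''$.
\end{proof}

\section{Vacuum energy and thermal pressure}\label{s4}
\subsection{Null strips}
Let $a\ge0$ be smooth on a compact interval and zero outside. We set
\[
w_a:=O_{a\otimes\chi}(a\otimes\chi'),\qquad\mathcal E(a):=\inf{\rm spec}(P^\lt+w_a).
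\]
\begin{lemma}\label{strip}
There is a constant $c_\alpha$ such that $\mathcal E(a)=-c_\alpha\int a^{1/\gamma}$.
\end{lemma}
\begin{proof}
The argument for \eqref{inter}, with $P^\lt$ in place of $H_0$, shows that $\mathcal E(a)$ does not depend on the shape of $\chi$. A dilation of $v$ then gives $\mathcal E(a)=r\mathcal E(r^{-\gamma}a)$ for $r>0$. If $a>0$, a change of the coordinate $u$ shows that $\mathcal E(a)$ depends only on $\int a^{1/\gamma}$. This proves the lemma for $a>0$, and the general case follows by continuity.
\end{proof}

We set $e_0:=-2c_\alpha\lambda^{1/\gamma}$. For a collapse coupling $g$, the initial energy in $[0,\ell]$ is $\sP^\rt(\ell)+\sP^\lt(\ell)$, where
\[
\sP^\rt(\ell):=\omega\big(T^\rt(\chi_{-\ell,0})+\tfrac12W_\ell\big),\qquad\sP^\lt(\ell):=\omega\big(T^\lt(\chi_{0,\ell})+\tfrac12W_\ell\big).
\]
The momentum exchanged with the gravitational field is measured by
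\[
F(\ell,u_0):=\tfrac12\cO\big(1_{u<u_0}\,\chi_{0,\ell}(v)\chi(t)\rho'(x)\big).
\]

\begin{proposition}\label{null}
For $u_0\in\{0,\infty\}$, uniformly in the state $\omega$ of finite energy,
\[
T_{vv}(\chi_{0,\ell-3};u_0)\le\sP^\lt(\ell)+F(\ell,u_0)-\tfrac12e_0\big(\ell+\min(u_0,\ell)\big)+o(\ell).
\]
\end{proposition}
\begin{proof}
Let $\Theta=T_{uv}(1_{u<u_0}\chi'(\ell-v))$. By \eqref{stress} and \eqref{bds},
\[
T_{vv}(\chi_{0,\ell};u_0)=\sP^\lt(\ell)+F(\ell,u_0)-\Theta+O(1).
\]
Since $\chi_{0,\ell}=\chi_{0,\ell-3}+k$ with $k=\chi_{\ell-2,\ell}$, we must show that
\[
T_{vv}(k;u_0)+\Theta\ge\tfrac12e_0\big(\ell+\min(u_0,\ell)\big)-o(\ell).
\]
Here we may replace $u_0=\infty$ by $\ell-\sqrt\ell$, which changes both sides by $O(\sqrt\ell)$.

Let $a(u)=\rho(\frac{\ell-u}2)$ on $[-\ell,u_0]$. Let $g_1=g1_{u<u_0}$ and $g_2=a(u)\chi(v-\ell+1)$, both multiplied by $\chi(\ell+2-v)$. Set $S_i=S(g_i)$ and $\omega'=\omega(S_1^*S_2\,\cdot\,S_2^*S_1)$. By \eqref{ward},
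\[
T_{vv}(k;u_0)=\omega'(S_2^*T^\lt(k)S_2)=\omega'\big(T^\lt(k)+\tilde w_a\big)-\gamma\,\omega'\big(O_{g_2}(a\otimes\chi'(\ell-\cdot))\big),
\]
where $\tilde w_a$ is a translate of $w_a$, localized where $k=1$. By (F3) the first term is at least $\mathcal E(a)-C$, and $\mathcal E(a)=\frac12e_0(\ell+u_0)+o(\ell)$. In the future of the test function in the second term we have $\|g_1-g_2\|_*=o(1)$. By \eqref{bds} this term is $-\Theta+o(\ell)$.
\end{proof}

\begin{corollary}\label{low}
One has $\sP^{\rt/\lt}(\ell)\ge\frac12e_0\ell-o(\ell)$, uniformly in the state. The same holds in Minkowski space.
\end{corollary}
\begin{proof}
For $\sP^\lt$ take $u_0=0$, and use (F3) and $F(\ell,0)=o(\ell)$. For $\sP^\rt$ use the mirror argument, with the strip along $u=0$, $\sqrt\ell<v<\ell$. The horizon plays no role in either case.
\end{proof}

\subsection{Existence of initial vacua}
In this subsection and the next one, $H$, $W_\ell$ and $\tau$ refer to Minkowski space, except in Def.~\ref{adm}. Let $R_\ell=(-\ell,0)\times(0,\ell)$.

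\begin{lemma}\label{trial}
For $\epsilon>0$ and large $\ell$ there is a smooth unitary $Z\in\cA(R_\ell)$ such that $G:=Z^*(H_0+W_\ell)Z-H_0$ satisfies $\|G\|\le C_\epsilon\ell$ and $(\Omega|G\Omega)\le(e_0+\epsilon)\ell$.
\end{lemma}
\begin{proof}
Let $I\Subset(0,1)$ and $a\in C_0^\infty(I)$, with $0\le a\le\lambda$ and $a=\lambda$ on $[\epsilon,1-\epsilon]$. The algebra $\mathcal N=\bigvee_{I^\lt}\cA(I\times I^\lt)\simeq\cF_0(I)\bar\otimes B(\mathcal K)$ is a type III$_1$ factor. It contains $w_a$ and the projections $e=1_{[0,\Lambda]}(P^\lt)$. By \cite{CS}, the unitary orbit of $\Omega$ is norm dense in the normal states of $e\mathcal Ne$. For large $\Lambda$ there is hence a selfadjoint $A\in e\mathcal Ne$ such that $Z_0=e^{iA}$ satisfies
\[
(Z_0\Omega|(P^\lt+w_a)Z_0\Omega)<\mathcal E(a)+\epsilon=\tfrac12e_0+O(\epsilon).
\]
Now $A=\int k(s)e^{isP^\lt}Ae^{-isP^\lt}ds$ for a Schwartz function $k$. Approximate $k$ by compactly supported functions, and $A$ under the integral by smooth local operators, using Kaplansky's theorem. This approximates both $A$ and $[P^\lt,A]$, boundedly and strongly. So we may take $Z_0$ smooth and in some $\cA(I\times I^\lt)$.

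For large $r$ consider the coupling $g_0=a(-2x/r)\chi(rv)$. The boost $(u,v)\mapsto(ru,v/r)$ pulls it back to $a(u-v/r^2)\chi(v)$, and turns $H_0$ into $rP^\lt+P^\rt/r$. The boosted vector $Z_0\Omega$ therefore has mean energy at most $r(\frac12e_0+O(\epsilon))$ for $H[g_0]$.

Add to $g_0$ its mirror image, and repeat the sum $n$ times with period $r$ in $x$. The resulting coupling $g_1$ is switched on along a zigzag of $2n$ mutually spacelike null segments, and ends as a static profile $\rho_1$. Let $Z_1$ be the product of the corresponding images of $Z_0$. By locality $Z_1^*H[g_1]Z_1-H_0$ is a sum of $2n$ bounded terms, with total vacuum mean at most $nr(e_0+O(\epsilon))$.

By \eqref{inter}, $H[g_1]=\Gamma^*H[\chi\rho_1]\Gamma$, where $\Gamma$ is smooth and localized over an interval of length $nr+O(r)$. Choose $nr=\ell-O(r)$, translate this interval into $[0,\ell]$ and set $Z=\Gamma Z_1$. Since $\|H[\chi\rho_1]-H_0-W_\ell\|\le C\epsilon\ell+O(r)$, the lemma follows after renaming $\epsilon$.
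\end{proof}

Average the states $Z\Omega$ over space translations and let $\ell\to\infty$, $\epsilon\to0$. A limit point is a translation invariant state of finite energy, with energy density at most $e_0$. By Cor.~\ref{low} its energy density is $e_0$, and no state has less. This is the Minkowski vacuum energy.

\begin{definition}\label{adm}
An \emph{admissible state} is a state $\omega$ of finite energy on the $(U,v)$ plane whose restriction to $U<0$, written in the coordinates $(u,v)$, satisfies
\[
\sP^\rt(\ell)+\sP^\lt(\ell)=e_0\ell+o(\ell).
\]
\end{definition}
The vacuum just constructed, placed on the $(U,v)$ plane, is admissible because $\rho\to\lambda$. So is any state of finite energy which agrees with it for large $x$. By Cor.~\ref{low}, admissible states satisfy
\begin{equation}\label{half}
\sP^{\rt/\lt}(\ell)=\tfrac12e_0\ell+o(\ell).
\end{equation}

\subsection{The pressure of thermal states}
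\begin{proposition}\label{press}
Let $\omega$ be a translation invariant $\beta$-KMS state of finite energy in Minkowski space. Then its pressure $p=T_{uu}+T_{vv}-2T_{uv}$ satisfies $p>-e_0$.
\end{proposition}
\begin{proof}
We open a bubble of vacuum and use passivity \cite{PW}.

\emph{Step 1: compression.} For a coupling $g(t)$ let $e[g]$ be the density of $H[g]$ in $\omega$. Dilating $\omega$ by a factor $s$ turns a unit length into a piece of energy $s^{-1}e[g_s]$, where $g_s(t)=s^{2\gamma}\lambda\chi(st)$. This is a smooth function of $s$. At $s=1$, $\partial_sg_s$ is the sum of $2\gamma\lambda\chi(t-2)$ and of a function with compact support in time. The first term contributes $4T_{uv}$ to $\partial_se[g_s]$. The second one contributes nothing: by \eqref{inter} each localized piece of it changes $H$ by a commutator with $H$, and $\omega$ is stationary. Hence
\[
\partial_s\big(s^{-1}e[g_s]\big)|_{s=1}=4T_{uv}-e[g_1]=-p .
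\]

\emph{Step 2: the bubble.} Fix $\epsilon>0$ and a small $\delta$. Let $\phi$ be a compactly supported diffeomorphism of the $x$ axis with the following properties. It maps an interval of length $\delta$ affinely onto $[0,\ell]$. On each side, $\log\phi'$ returns to about $0$ over an image length $\sqrt\ell$. The added length $\ell+O(\sqrt\ell)$ is absorbed by an affine compression of an interval of length $\ell^2$. Let $\cU$ implement $(u,v)\mapsto(-\phi(-u),\phi(v))$.

By Step 1 the compression costs $p\ell+o(\ell)$. The transition zones cost $O(\sqrt\ell)$, including the Schwarzian term, and the kinetic energy in $[0,\ell]$ is $O(1)$. By (F4), for $\delta$ small the new state is within $\epsilon/C_\epsilon$ of $\Omega$ on $\cA(R_\ell)$, for all $\ell$. Now apply the unitary $Z$ of Lemma \ref{trial}. The energy in $[0,\ell]$ becomes at most $(e_0+2\epsilon)\ell+O(1)$, and the total work done by $Z\cU$ is at most $(p+e_0+2\epsilon)\ell+o(\ell)$.

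\emph{Step 3: conclusion.} Suppose that $p\le-e_0$. We obtain $\ell_n\to\infty$ and states $\omega_n$, prepared from $\omega$ by local unitaries with work at most $o(\ell_n)$, whose energy in $[0,\ell_n]$ is $e_0\ell_n+o(\ell_n)$. Let $\bar\omega$ be a limit point of their averages over translations in $[0,\ell_n]$.

Take a two level system with raising operator $\sigma$, Hamiltonian $\varepsilon\sigma\sigma^*$ and diagonal state $\vartheta$. For smooth $Y$ let $Q=\exp s(Y\otimes\sigma-Y^*\otimes\sigma^*)$, and
\[
\mathsf w:=(\bar\omega\otimes\vartheta)\big(Q^*[H+\varepsilon\sigma\sigma^*,Q]\big).
\]
Apply to $\omega_n$ translates of $Q$ in $[0,\ell_n]$, with a large fixed spacing $d$, each with its own two level system. For a suitable offset the energy changes by at most $(\mathsf w+o(1))\ell_n/d$. Therefore $\mathsf w\ge0$ in two cases: if $\vartheta$ is the Gibbs state at $\beta$, by \eqref{pass}, and if $\varepsilon=0$, by Cor.~\ref{low}. At second order in $s$ this gives
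\begin{gather*}
{\rm Re}\,\bar\omega(Y^*[H,Y])\ge0,\\
{\rm Re}\,\bar\omega(Y^*[H,Y]+\varepsilon Y^*Y)+e^{-\beta\varepsilon}\,{\rm Re}\,\bar\omega(Y[H,Y^*]-\varepsilon YY^*)\ge0 .
\end{gather*}
The first inequality, applied to $1+isY$, shows that $\bar\omega$ is stationary. It then shows that its GNS Hamiltonian $\bar H$ is non-negative. The second one extends to $Y=\int k(t)\tau_t(X)dt$ with $k$ a Schwartz function. If $Y$ has energy transfer in $(-\varepsilon,0)$, it annihilates the GNS vector $\bar\Omega$, and the inequality forces $Y^*\bar\Omega=0$. As $\varepsilon$ is arbitrary, $\bar H=0$. But the representation is locally normal, hence faithful, and $\tau$ is not trivial. This is a contradiction.
\end{proof}

\section{Hawking effect I}\label{s5}
From now on $g$ is a collapse coupling and $\omega$ is admissible.

\subsection{The radiated energy}
Let $0\le\zeta\in C_0^\infty(\rr)$ have integral one, and let $\zeta_1(x)=\int_x^\infty\zeta$. With $k_\ell=\frac12\zeta(x)\chi_{0,\ell}(v)$ we set
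\[
E(\ell):=(T_{uu}-T_{vv})(k_\ell),\qquad N(\ell):=T_{vv}(\chi_{0,\ell};\infty).
\]
\begin{lemma}\label{flux}
Let $G(\ell)=\frac12\cO\big(\chi_{0,\ell}(v)(\gamma\rho\zeta-\rho'\zeta_1)\big)$. Then
\[
T_{uu}(k_\ell)=\Phi_0\ell+G(\ell)+O(1),\qquad T_{vv}(k_\ell)=N(\ell)+G(\ell)+O(1).
\]
In particular $E(\ell)=\Phi_0\ell-N(\ell)+O(1)$ for every $\zeta$.
\end{lemma}
\begin{proof}
In the coordinate $U$, (F3) applied to $C\eta^2\pm a$ shows that
\begin{equation}\label{lip}
\omega(T^\rt(a))=O(1)\ \text{ for uniformly Lipschitz }a\text{ with fixed compact support.}
\end{equation}
In the coordinate $u\ge0$, a vector field $a$ corresponds to $\kappa|U|a$, and the Schwarzian adds $\Phi_0\int a$. So $\omega(T^\rt(a))=\Phi_0\int a+O(1)$ if $a,a'$ are uniformly bounded and supported in $u\ge0$.

Let $M(u,v)=\int_v^\infty k_\ell(u,v')dv'$. By \eqref{stress},
\[
T_{uu}(k_\ell)=\omega\big(T^\rt(M(\cdot,-\infty))\big)+\cO(M\partial_ug+\gamma g\,\partial_uM).
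\]
Here $M=\zeta_1(x)$ for $C<u<\ell-C$, and $M=0$ for $u\notin(-C,\ell+C)$. The first term is $\Phi_0\ell+O(1)$. The second one is $G(\ell)+O(1)$, by \eqref{bds} and the exponential decay of $g$ at the horizon. Similarly $T_{vv}(k_\ell)=N(\ell)-\cO(M'\partial_vg+\gamma g\,\partial_vM')$ with $M'=\zeta_1(x)\chi_{0,\ell}(v)$, which gives the second formula.
\end{proof}

By (F3), Prop.~\ref{null} and \eqref{half},
\begin{equation}\label{N}
-C\le N(\ell)\le F(\ell,\infty)-\tfrac12e_0\ell+o(\ell)=O(\ell).
\end{equation}

\subsection{The limit states}
Let $\Gamma=S(\xi\chi\rho)^*S(\xi g)$ with $\xi=\chi(c+1-v)$. Both couplings have finite norm $\|\cdot\|_*$, by \eqref{coll}. For rectangles at late times $\iota^g_R=\Gamma^*\iota_R(\cdot)\Gamma$. The state at a late time $s$ is therefore
\[
\omega_s:=\omega(\Gamma^*\tau_s(\cdot)\Gamma).
\]
Its stress tensor is the translate of that of $\omega$. By \eqref{stress}, Lemma \ref{flux}, \eqref{N} and (F3), the averages of $\omega_s$ over $\sqrt\ell\le s\le\ell-\sqrt\ell$ have bounded local energies. A \emph{limit state} $\omega_\infty$ is a limit of these averages along a sequence $\ell_n\to\infty$ for which $E(\ell_n)/\ell_n$ has a limit $\Phi$. Every sequence has such a subsequence.

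Limit states are $\tau$-invariant, so their distributions $\cO^\infty$, $T^\infty$ depend only on $x$. We set
\[
\mu(\omega_\infty):=\Phi_0+\tfrac12e_0-\int\rho'\,\cO^\infty dx .
\]
By \eqref{bds} the integral is the mean of a fixed element of $\fA$, and it is the limit of $F(\ell_n,\infty)/\ell_n$.

The failure of the KMS condition in a stationary state $\omega'$ is measured by
\[
\mathsf d_{\omega'}(X,Y,h):=\int\big(h(t)\,\omega'(X\tau_t(Y))-h(t+i\beta)\,\omega'(\tau_t(Y)X)\big)dt,\qquad\hat h\in C_0^\infty .
\]

\subsection{Main result I}
Let $\omega_\beta$ be the thermal state of the current in the coordinate $u$.

\begin{theorem}\label{mainI}
Let $\omega$ be admissible and $\omega_\infty$ a limit state, with mean flux $\Phi$.
\begin{enumerate}
\item $\lim_{s\to\infty}\omega_s(\iota^-(B))=\omega_\beta(B)$ for $B\in\cF_0(I)$. If $B$ is a Weyl operator, then $\mathsf d_{\omega_\infty}(X,\iota^-(B),h)=0$ for all $X\in\fA$.
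\item $0\le\mu(\omega_\infty)\le\Phi\le\Phi_0$, and as distributions
\begin{equation}\label{ub}
T^\infty_{uu},\ T^\infty_{vv}\ \le\ T^\infty_{uv}+\Phi_0-\int_{-\infty}^x\rho'\,\cO^\infty .
\end{equation}
\item For $\lambda\le1$ one has $\Phi\ge\Phi_0-C\lambda$, where $C$ depends only on $f,\alpha$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $R=I\times(v,v+1)$. By \eqref{bds}, $\iota^-(B)-\iota_R(B)$ and $\iota^g_{R+s}(\theta_sB)-\theta_sB$ have norm at most $Ce^{\gamma\kappa v}+o(1)$ as $s\to\infty$. Since $v$ is arbitrary,
\[
\|\Gamma^*\tau_s(\iota^-(B))\Gamma-\theta_s(B)\|\to0 .
\]
Near the horizon $\theta_s$ acts on right movers as the dilation $U\mapsto e^{-\kappa s}U$. As in \cite{FH}, the first claim follows from (F4) and (F1). The second one follows from (F4) and Lemma \ref{weyl}, because exterior observables commute with the Weyl operators in $U>0$.

(2) Lemma \ref{flux} and \eqref{N} give $\mu\le\Phi\le\Phi_0$. Let
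\[
S_\ell:=S\big(g\,\chi(\ell-u)\chi(\ell-v)\big).
\]
By \eqref{ward} and \eqref{half} we have, along $\ell=\ell_n$,
\begin{equation}\label{Pu}
\begin{aligned}
\omega\big(S_\ell^*T^\rt(\chi_{-\ell-c,\ell+1})S_\ell\big)&=\sP^\rt(\ell+c)+\Phi_0\ell-F(\ell,\infty)+O(1)\\
&=\mu\ell+o(\ell).
\end{aligned}
\end{equation}
So $\mu\ge0$ by (F3). In particular $N(\ell_n)\le\Phi_0\ell_n+o(\ell_n)$, and \eqref{ub} follows from Lemma \ref{flux} by lower semicontinuity.

(3) By \eqref{bds}, $|\int\rho'\cO^\infty|\le C\lambda$, and $|e_0|\le C\lambda$.
\end{proof}

\section{Hawking effect II}\label{s6}
We now show that $\mu$ is bounded away from zero. In Subsects.~\ref{s61} and \ref{s62} we fix a limit state, and write $\mu=\mu(\omega_\infty)$ and $\ell=\ell_n$.

\subsection{Entropy production}\label{s61}
We work in the $(U,v)$ plane. Let $v_0=-c-1$ and
\[
D=(0,3)\times(v_0-3,v_0),\qquad R=(-\ell-c,1)\times(v_0-1,\ell+c).
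\]
The fixed rectangle $D$ lies behind the horizon, and $S_\ell\in\cA(R)\cap\cA(D')$.

\begin{proposition}\label{ent}
Let $\epsilon>0$. For large $n$ there are a measure $\nu$ as in Lemma \ref{cut} for $\omega$ and $R$, and a vector $\hat\Omega=\cU(\phi)\Omega$ with $\phi$ supported in $D'$, such that:
\begin{enumerate}
\item $\hat\Omega$ is the vacuum for coordinates $(\hat u,\hat v)$ in which $D'=\{\hat u<0<\hat v\}$, and $\hat v=e^{\kappa v}$ for $0\le v\le\ell-2$;
\item $\int\Ent_D(S_\ell\psi|\hat\Omega)\,d\nu\le C$ and $\int\Ent_{D'}(S_\ell\psi|\hat\Omega)\,d\nu\le(2\sqrt\mu+\epsilon)\ell$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: reduction to an energy.} Let $T(b_0)$ be the modular Hamiltonian of $(\cA(D'),\Omega)$. Let $b$ be a pair of smooth vector fields on the circle, equal to $b_0$ near $\bar D$ and positive on the arcs of $D'$. Suppose that $\int(1/b_0-1/b)=0$ on each arc. Then a diffeomorphism $\phi$ supported in $D'$ maps $b_0$ to $b$. The vector $\hat\Omega$ is the vacuum for $\hat v=\exp(2\pi\int dv/b^\lt)$ and the analogous $\hat u$. Its modular Hamiltonian is
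\[
K=T(b)-\int b\,\mathsf t_b,\qquad\mathsf t_b=\frac{4\pi^2+2bb''-b'^2}{48\pi b^2},
\]
where $\mathsf t_b$ is the mean of $T$ in $\hat\Omega$. The density $b\,(T-\mathsf t_b)$ can be computed in any local coordinate.

We have $\Ent_D(S_\ell\psi|\hat\Omega)=\Ent_D(\psi|\Omega)$. We will take $m$ supported in $D'$, so that the shift $J\to J_s$ is trivial on $\cA(D)$. Prop.~\ref{bek}(2) for the shifted state and Lemma \ref{cut}(3) then give $\int\Ent_D(\psi|\Omega)d\nu\le C$, independently of $\ell$ and $m$. By \eqref{sum} it remains to bound the mean of $K$ in the mixture of the $S_\ell\psi$.

\emph{Step 2: choice of $b$.} Fix $\beta'>0$ and $0<\delta<\beta$. In the coordinates $u,v$ take
\[
b^\rt=\beta'\text{ on }[-\ell-c-1,\ell+2],\quad b^\lt=\beta\text{ on }[0,\ell-2],\quad b^\lt=\delta\text{ on }[\ell-1,\ell+c+1].
\]
Take $b=b_0$ for $u\ge\ell+3$ and near $v_0$. There remain two outer arcs through infinity, which end at $U=3$ and at $v=v_0-3$. On each of them take the M\"obius field with slopes $\pm2\pi$ which vanishes at this end point and at distance $1$ beyond the other end. Such a field has $\mathsf t_b=0$. Join the pieces smoothly on unit intervals, with $b^\lt\le\beta$ on $[\ell-2,\ell-1]$.

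In the coordinate $u$, $b_0^\rt$ tends exponentially to $\beta$ at the horizon. So the defects $d=\int(1/b_0-1/b)$ are
\[
d^\rt=\frac\ell\beta-\frac{2\ell}{\beta'}+O(\log\ell),\qquad d^\lt=-\frac\ell\beta+O(\log\ell).
\]

\emph{Step 3: the mean of $T_s(b)-\int b\,\mathsf t_b$.} By \eqref{ward}, Lemma \ref{cut}(3) remains true when $\psi$ and $\omega$ are both transformed by $S_\ell$. The outer arcs and the neighborhood of $D$ contribute $O(1)$; near the horizon we use \eqref{lip}. By \eqref{Pu} the remaining right movers contribute
\[
\beta'\mu\ell-\frac{\pi\ell}{6\beta'}+o(\ell).
\]
By (F3) and \eqref{ward} the remaining left movers contribute at most
\[
\beta N(\ell)+\delta\,\omega\big(S_\ell^*T^\lt(\chi_{0,\ell+c})S_\ell\big)-\frac{\pi\ell}{12\beta}+O(1)\le C\delta\ell+o(\ell),
\]
since $N(\ell)\le\Phi_0\ell+o(\ell)$.

\emph{Step 4: removal of the defects.} Near $U=3$ and near $v=v_0-3$ use the coordinate $z$ in which $b_0=1$. It ranges over a half-line, on which $J_s$ is in the vacuum state and $T_s$ has mean $\pi/12$. Let $m_0$ be a bump function of integral one on this half-line, and set $m(z)=\Lambda^{-1}m_0(z/\Lambda)$. We use this $m$ in Lemma \ref{cut}, and replace $b$ by $(1+dm)^{-1}$ on its support. The defects then vanish.

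Let $\Lambda\to\infty$ at fixed $\ell$. The modification contributes $\int b\,(\frac\pi{12}-\mathsf t_b)\,dz\to-\frac\pi6d$. Moreover
\[
T(b)-T_s(b)=-2\pi sJ_s(bm)+\pi s^2\!\int bm^2
\]
has mean tending to $0$. Indeed $\int|s|^2d\nu$ is bounded, while $\int bm^2$ and $\|J(bm)\Omega\|^2$ are $O(1/\Lambda)$.

Since $-\frac\pi6(d^\rt+d^\lt)=\frac{\pi\ell}{3\beta'}+o(\ell)$, the mean of $K$ is at most
\[
\Big(\beta'\mu+\frac\pi{6\beta'}+C\delta\Big)\ell+o(\ell).
\]
We conclude by choosing $\beta'$ and $\delta$.
\end{proof}

\subsection{The KMS condition on the future horizon}\label{s62}
\begin{proposition}\label{kms}
Let $X$ be local, $B$ a Weyl operator and $\hat h\in C_0^\infty$. For $\epsilon>0$ there is $C_\epsilon$ such that, for all collapse couplings, admissible states and limit states,
\[
|\mathsf d_{\omega_\infty}(X,\iota^+(B),h)|\le\epsilon+C_\epsilon\sqrt{\mu(\omega_\infty)} .
\]
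\end{proposition}
\begin{proof}
Let $\|X\|\le1$. In the setting of Prop.~\ref{ent}, let $\hat P\ge0$ generate the translations of $\hat v$, and let $\cM_a$ be the algebra of $\{\hat u<0,\ \hat v>a\}$. By (F2), $\hat P$ has finite mean in $S_\ell\psi$. So Thm.~\ref{CF} applies to $\mathsf S_\psi(a)=\Ent_{\cM_a}(S_\ell\psi|\hat\Omega)$, for almost all $\psi$.

Restrict the integral defining $\mathsf d$ to $|t|\le r$, at a cost $\epsilon$. Let $\sqrt\ell\le s\le\ell-\sqrt\ell$. Under the map $Y\mapsto S_\ell\Gamma^*\tau_s(Y)\Gamma S_\ell^*$, the operator $\tau_t(\iota^+(B))$ becomes the free left moving operator $\theta_{s+t}(B)$, up to $o(1)$ in norm. By \eqref{caus}, $X$ becomes an operator $X_s\in\cA(R)$ localized in $D'\cap\{v>s-C\}$. All these operators lie in $\cM_{a(s)}$, where $a(s)=e^{\kappa(s-r')}$ and $r'$ depends only on $r,X,B$.

To evaluate their products we may therefore replace $S_\ell\psi$ by any vector which induces the same state on $\cM_{a(s)}$. Having done so, we restore the range $|t|>r$ at a cost $\epsilon$. Then we apply Lemma \ref{weyl} in the coordinate $e^{-\kappa s}\hat v$, whose translation generator is $e^{\kappa s}\hat P$. By Thm.~\ref{CF}, the contribution of $(s,\psi)$ is bounded for almost all $s$ by
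\[
3\epsilon+C_\epsilon\,a(s)\,|\mathsf S_\psi'(a(s))|+o(1).
\]
Since $\mathsf S_\psi$ is non-negative and decreasing, $\kappa\int a(s)|\mathsf S'_\psi(a(s))|\,ds\le\mathsf S_\psi(0)$. We average over $s$ and $\nu$, and use Prop.~\ref{ent}(2).
\end{proof}

\subsection{Main result II}
\begin{theorem}\label{mainII}
Let $0<\alpha<1$ and $\lambda>0$. There is $\Phi_*>0$, depending only on $f,\alpha,\lambda$, such that for every collapse coupling and every admissible state
\[
\Phi_*\le\liminf_{\ell\to\infty}\frac{E(\ell)}\ell\le\limsup_{\ell\to\infty}\frac{E(\ell)}\ell\le\frac{\kappa^2}{48\pi}.
\]
\end{theorem}
\begin{proof}
Let $\Phi_*$ be the infimum of $\mu$ over all limit states, for all collapses and admissible states. By Thm.~\ref{mainI}(2) it suffices to show that $\Phi_*>0$.

Suppose that $\Phi_*=0$. By \eqref{ub} and \eqref{bds} the limit states have uniformly bounded local energies. They have therefore a limit point $\omega_*$ which is stationary, satisfies \eqref{ub}, and has $\mu(\omega_*)=0$. By Thm.~\ref{mainI}(1) and Prop.~\ref{kms}, $\mathsf d_{\omega_*}(X,\iota^\pm(B),h)=0$ for all $X$, $h$ and all Weyl operators $B$. The GNS representation of $\omega_*$ is locally normal, so these $\iota^\pm(B)$ generate the weak closures of $\fA^\pm$. By Prop.~\ref{tube} and Lemma \ref{alg}, $\omega_*$ is a $\beta$-KMS state on $\fA$.

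Average the space translates of $\omega_*$ over $x\in[y,2y]$, and let $y\to+\infty$. By \eqref{ub} the local energies remain bounded. By \eqref{bds} the translated dynamics converges in norm, on local operators, to that of Minkowski space. A limit point is thus a translation invariant $\beta$-KMS state of finite energy in Minkowski space. By \eqref{ub} and lower semicontinuity its pressure satisfies
\[
p\le2\Big(\Phi_0-\int\rho'\,\cO^*dx\Big)=2\mu(\omega_*)-e_0=-e_0,
\]
where $\cO^*$ is the distribution $\cO$ of $\omega_*$. This contradicts Prop.~\ref{press}.
\end{proof}

\appendix
\section{}
\subsection{Relative entropy and passivity}
\begin{lemma}\label{mean}
Let $H_1,H_2$ be selfadjoint, and $\psi$ a unit vector in both form domains. Let $\mathsf m$ be a probability measure with $\int e^{-y}d\mathsf m\le1$ and $\int e^{ity}d\mathsf m=(e^{-itH_1}\psi|e^{itH_2}\psi)$ for small $t$. Then $\int y\,d\mathsf m=(\psi|H_1\psi)+(\psi|H_2\psi)\ge0$.
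\end{lemma}
\begin{proof}
Since $\|(e^{itH_j}-1)\psi\|^2=o(t)$, the characteristic function is differentiable at $0$, with derivative $i(\psi|H_1\psi)+i(\psi|H_2\psi)$. This implies that $\int_{-n}^ny\,d\mathsf m$ tends to the stated value. The negative part of $y$ is integrable, so the mean exists. It is non-negative by Jensen's inequality.
\end{proof}

Let $\Omega$ be cyclic and separating for $\cM$, and let $K=-\log\Delta_\Omega$. The two standard expressions for the Connes cocycle give $(\psi|\Delta_{\Omega,\psi}^{it}\psi)=(\Delta_\Omega^{-it}\psi|\Delta'^{\,it}_{\Omega,\psi}\psi)$, where the prime refers to $\cM'$. If $\psi\in\Dom|K|^{1/2}$ and $\Ent_{\cM'}(\psi|\Omega)<\infty$, Lemma \ref{mean} yields the sum rule
\begin{equation}\label{sum}
\Ent_\cM(\psi|\Omega)=(\psi|K\psi)+\Ent_{\cM'}(\psi|\Omega).
\end{equation}

Let next $\omega$ be a $\beta$-KMS state of finite energy, and $Z$ a local unitary preserving $\Dom L$. For $|t|\le1$ we have $\omega(Z^*\tau_t(Z))=\Tr\varrho\,e^{itZ^*HZ}e^{-itH}$, where $\varrho$ represents $\omega$ on a large rectangle and $H$ is cut off far away. By the KMS condition, $e^{-\beta y}$ has integral one for the spectral measure of this function. Lemma \ref{mean}, applied to a purification of $\varrho$, yields
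\begin{equation}\label{pass}
\omega(Z^*HZ-H)\ge0 .
\end{equation}
The same holds after tensoring with finite systems in their Gibbs states.

The next result is \cite[Lemma 1 and Cor.~1]{CF}. It proves a conjecture of Wall.

\begin{theorem}\label{CF}
Let $\Omega$ be cyclic and separating for $\cM$. Let $P\ge0$, with $P\Omega=0$ and $\cM_a:=e^{iaP}\cM e^{-iaP}\subset\cM$ for $a\ge0$. Let $\psi$ be a unit vector for which $(\psi|P\psi)$, $\Ent_\cM(\psi|\Omega)$ and $\Ent_{\cM'}(\psi|\Omega)$ are finite, and set $\mathsf S(a)=\Ent_{\cM_a}(\psi|\Omega)$. Then for almost all $a$ there are vectors $\psi_j$, inducing the same state as $\psi$ on $\cM_a$, with $2\pi(\psi_j|P\psi_j)\to-\mathsf S'(a)$.
\end{theorem}

\subsection{The KMS condition}
\begin{lemma}\label{alg}
Let $\omega$ be stationary and locally normal, with GNS representation $\pi$. The $Y\in\pi(\fA)''$ with $\mathsf d_\omega(X,Y,h)=0$ for all $X,h$ form a von Neumann algebra.
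\end{lemma}
\begin{proof}
They form a weakly closed subspace, invariant under $\tau$ and under adjoints. Its elements with compact energy transfer are weakly dense. For these the condition reads $\omega(YX)=\omega(X\tau_{i\beta}(Y))$ for all $X\in\pi(\fA)''$, which is stable under products.
\end{proof}

Let $B$ be a Weyl operator of a chiral current, localized in a half-line. Let $B_t$ be its image under the dilations of this half-line, parametrized so that the vacuum is $\beta$-KMS. Set $B^{(1)}=\int h(t)B_t\,dt$ and $B^{(2)}=\int h(t+i\beta)B_t\,dt$. For a locally normal state $\omega$, let $\mathsf d(\omega)$ be the supremum of $|\omega(XB^{(1)}-B^{(2)}X)|$ over the contractions $X$ which commute with the Weyl operators of the opposite half-line.

\begin{lemma}\label{weyl}
If $\omega_n\to\Omega$ on Weyl operators, then $\mathsf d(\omega_n)\to0$. Moreover $\mathsf d(\psi)\le\epsilon+C_\epsilon(\psi|P\psi)$ for all $\epsilon>0$, where $P=T(1)$.
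\end{lemma}
\begin{proof}
Let $\mathsf J$ be the modular conjugation of the half-line. Then $B'=\int h(t+i\beta/2)\,\mathsf JB_t^*\mathsf J\,dt$ is an integral of Weyl operators of the opposite half-line, and $B^{(1)}\Omega=B'\Omega$, $B^{(2)*}\Omega=B'^*\Omega$. For a vector $\psi$ representing the state,
\[
\mathsf d(\psi)\le\|(B^{(1)}-B')\psi\|+\|(B^{(2)}-B')^*\psi\| .
\]
The squares of these norms are integrals of means of Weyl operators. The first claim follows by dominated convergence.

The annihilation part of $J(k)$ satisfies $\|J_-(k)\psi\|^2\le C_k(\psi|P\psi)$. Differentiating $(\psi|e^{isJ(k)}\psi)$ in $s$ shows that it tends to its vacuum value when $(\psi|P\psi)\to0$. Since $\mathsf d$ is bounded, the second claim follows from the first.
\end{proof}

\begin{thebibliography}{BMT}
\bibitem[AGT]{AGT} M.S. Adamo, L. Giorgetti, Y. Tanimoto, \emph{Wightman fields for two-dimensional conformal field theories with pointed representation category}, arXiv:2301.12310.
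\bibitem[AGP]{AGP} E.T. Akhmedov, H. Godazgar, F.K. Popov, \emph{Hawking radiation and secularly growing loop corrections}, Phys. Rev. D 93 (2016).
\bibitem[Ba]{Ba} A. Bachelot, \emph{The Hawking effect}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 70 (1999).
\bibitem[BFR]{BFR} D. Bahns, K. Fredenhagen, K. Rejzner, \emph{Local nets of von Neumann algebras in the sine-Gordon model}, Comm. Math. Phys. 383 (2021).
\bibitem[BR]{BR} D. Bahns, K. Rejzner, \emph{The quantum sine-Gordon model in perturbative AQFT}, Comm. Math. Phys. 357 (2018).
\bibitem[BD]{BD} N.D. Birrell, P.C.W. Davies, \emph{Massless Thirring model in curved space: thermal states and conformal anomaly}, Phys. Rev. D 18 (1978).
\bibitem[Bo]{Bo} H.-J. Borchers, \emph{\"Uber die Vollst\"andigkeit lorentzinvarianter Felder in einer zeitartigen R\"ohre}, Nuovo Cimento 19 (1961).
\bibitem[BG]{BG} P. Bouvier, C. G\'erard, \emph{Hawking effect for a toy model of interacting fermions}, arXiv:1310.1279.
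\bibitem[BGL]{BGL} R. Brunetti, D. Guido, R. Longo, \emph{Modular structure and duality in conformal quantum field theory}, Comm. Math. Phys. 156 (1993).
\bibitem[BMT]{BMT} D. Buchholz, G. Mack, I. Todorov, \emph{The current algebra on the circle as a germ of local field theories}, Nucl. Phys. B Proc. Suppl. 5B (1988).
\bibitem[CF]{CF} F. Ceyhan, T. Faulkner, \emph{Recovering the QNEC from the ANEC}, Comm. Math. Phys. 377 (2020), arXiv:1812.04683.
\bibitem[Co]{Co} S. Coleman, \emph{Quantum sine-Gordon equation as the massive Thirring model}, Phys. Rev. D 11 (1975).
\bibitem[CS]{CS} A. Connes, E. St{\o}rmer, \emph{Homogeneity of the state space of factors of type III$_1$}, J. Funct. Anal. 28 (1978).
\bibitem[Do]{Do} B. Doyon, \emph{Lower bounds for ballistic current and noise in non-equilibrium quantum steady states}, Nucl. Phys. B 892 (2015).
\bibitem[Dr]{Dr} A. Drouot, \emph{A quantitative version of Hawking radiation}, Ann. Henri Poincar\'e 18 (2017).
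\bibitem[FeH]{FeH} C.J. Fewster, S. Hollands, \emph{Quantum energy inequalities in two-dimensional conformal field theory}, Rev. Math. Phys. 17 (2005).
\bibitem[Fl]{Fl} \'E.\'E. Flanagan, \emph{Quantum inequalities in two-dimensional Minkowski spacetime}, Phys. Rev. D 56 (1997).
\bibitem[FH]{FH} K. Fredenhagen, R. Haag, \emph{On the derivation of Hawking radiation associated with the formation of a black hole}, Comm. Math. Phys. 127 (1990).
\bibitem[FL]{FL} K. Fredenhagen, F. Lindner, \emph{Construction of KMS states in perturbative QFT and renormalized Hamiltonian dynamics}, Comm. Math. Phys. 332 (2014).
\bibitem[GP]{GP} G.W. Gibbons, M.J. Perry, \emph{Black holes in thermal equilibrium}, Phys. Rev. Lett. 36 (1976).
\bibitem[Hf]{Hf} D. H\"afner, \emph{Creation of fermions by rotating charged black holes}, M\'em. Soc. Math. Fr. 117 (2009).
\bibitem[Ha]{Ha} S.W. Hawking, \emph{Particle creation by black holes}, Comm. Math. Phys. 43 (1975).
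\bibitem[JP]{JP} V. Jak\v{s}i\'c, C.-A. Pillet, \emph{Non-equilibrium steady states of finite quantum systems coupled to thermal reservoirs}, Comm. Math. Phys. 226 (2002).
\bibitem[LU]{LU} D.A. Leahy, W.G. Unruh, \emph{Effects of a $\lambda\Phi^4$ interaction on black-hole evaporation in two dimensions}, Phys. Rev. D 28 (1983).
\bibitem[Lo]{Lo} R. Longo, \emph{A Bekenstein-type bound in QFT}, arXiv:2409.14408.
\bibitem[PW]{PW} W. Pusz, S.L. Woronowicz, \emph{Passive states and KMS states for general quantum systems}, Comm. Math. Phys. 58 (1978).
\bibitem[Re]{Re} K.-H. Rehren, \emph{Bounded Bose fields}, arXiv:hep-th/9605156.
\bibitem[Ro]{Ro} J.E. Roberts, \emph{Some applications of dilatation invariance to structural questions in the theory of local observables}, Comm. Math. Phys. 37 (1974).
\bibitem[Se]{Se} G.L. Sewell, \emph{Quantum fields on manifolds: PCT and gravitationally induced thermal states}, Ann. Physics 141 (1982).
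\bibitem[Yo]{Yo} L.C. Young, \emph{An inequality of the H\"older type, connected with Stieltjes integration}, Acta Math. 67 (1936).
\end{thebibliography}
\end{document}
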